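\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{keylemma}{Key Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
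\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\RHom}{RHom}

\begin{document}
\title[Du Bois singularities in large characteristic]{Lifting local cohomology of Du Bois singularities in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma, Schwede and Shimomoto proved that the local cohomology of a Du Bois singularity lifts to every nilpotent thickening. They also observed that this can fail after reduction modulo infinitely many primes. We prove that, for all large $p$, it does lift to every thickening of order at most $p/c$, where $c$ is a constant. It also lifts to thickenings of any order that are defined by one equation in equal characteristic, or by a uniformizer in mixed characteristic. The bounds depend only on the singularity, and the thickenings need not come from characteristic zero. It follows that the Cohen-Macaulay property specializes to such reductions, and that the Koll\'ar--Kov\'acs base change theorem holds for them over reduced bases. No hypothesis on the action of Frobenius is needed.
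\end{abstract}

\maketitle

\section{Introduction}

Du Bois singularities come from Hodge theory, and much of their usefulness lies in their behavior in flat families. Ma, Schwede and Shimomoto traced this behavior to the following local statement.

\begin{keylemma}[{\cite[Lemma 3.3]{MSS}}]
If $(S,\m)$ is local and essentially of finite type over $\bC$, and $S_{\mathrm{red}}$ is Du Bois, then all the maps $H^i_\m(S)\to H^i_\m(S_{\mathrm{red}})$ are surjective.
\end{keylemma}

This lifting property has since been studied under the names \emph{liftable local cohomology} \cite{KK} and \emph{cohomological fullness} \cite{DDM}. In characteristic $p>0$ it holds for $F$-pure rings \cite[Remark 3.4]{MSS}, and it is equivalent to $F$-fullness \cite{DDM,MQ}. But it does not survive reduction modulo $p\gg0$. For the cone over $E\times\mathbb P^1$, with $E$ an elliptic curve, it fails at every supersingular prime \cite[Section 4.2]{MSS}. We show that it nevertheless survives for two large classes of thickenings, including those that arise from one-parameter families.

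Let $\cH$ be a scheme of finite type over a finitely generated subring $\Lambda\subseteq\bC$, and let $\Lambda\to k$ be a map to a field. By a \emph{germ of $\cH_k$} we mean a Noetherian local $k$-algebra whose completion is $k$-isomorphic to the completion of a local ring of $\cH_k$.

\begin{mainthm}[Theorems \ref{thm.order} and \ref{thm.principal}]
Suppose that $\cH_\bC$ is Du Bois. After inverting one nonzero element of $\Lambda$, there is an integer $c\geq1$ with the following property. Let $\Lambda\to k$ be any map to a field and let $R$ be a germ of $\cH_k$. Let $(S,\m)$ be a Noetherian local ring with a nilpotent ideal $N$ such that $S/N=R$. Then
\[
H^i_\m(S)\to H^i_\m(R)
\]
is surjective for every $i$ in each of the following cases.
\begin{enumerate}[\rm(a)]
\item The field $k$ has characteristic $0$, or it has characteristic $p>0$ and $N^s=0$ for some $s\leq p/c$.
\item The ring $S$ contains a field and $N$ is principal.
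\item The ring $S$ is an algebra over a discrete valuation ring with uniformizer $t$ and residue field $k$, we have $N=tS$, and $S/tS=R$ as $k$-algebras.
\end{enumerate}
\end{mainthm}

The characteristic zero case is the Key Lemma, which we use as an input. For a single thickening defined in characteristic zero, generic flatness gives surjectivity outside a set of primes that depends on the thickening. This kind of spreading out underlies \cite[Theorem D]{MSS}. In the Main Theorem the excluded primes depend only on $\cH$. In (b) and (c) there is no bound on the order of nilpotence, on the degrees of the equations of $S$, or on the ramification, and there is no flatness assumption. The linear growth in (a) is optimal, and in (b) some restriction on the number of generators is necessary; see Example \ref{ex.sharp}.

Our first application extends \cite[Theorem A and Theorem 3.6]{MSS} to positive and mixed characteristic. In Theorems A and B we assume that $\cH_\bC$ is Du Bois and that one nonzero element of $\Lambda$, depending only on $\cH$, has been inverted.

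\begin{thmA}[Theorem \ref{thm.cartier} and Corollary \ref{cor.CM}]
Let $(T,\m)$ be a Noetherian local ring and $t$ a nonzerodivisor such that $T/tT$ is a germ of $\cH_k$. Assume that $T$ contains a field, or that $T$ is an algebra over a discrete valuation ring with uniformizer $t$ and residue field $k$. Then $t$ acts surjectively on every $H^i_\m(T)$. If moreover $T$ is a quotient of a Gorenstein local ring and $T[1/t]$ is Cohen-Macaulay, then $T$ and $T/tT$ are Cohen-Macaulay.
\end{thmA}

In characteristic $p$ the surjectivity was known when $T/tT$ is $F$-full \cite{MQ}, and the Cohen-Macaulay statement when $T/tT$ is $F$-injective \cite[Corollary A.5]{HMS}. The reductions of a Du Bois singularity can fail both conditions for infinitely many $p$. The recent example of Schwede and Simpson \cite{SS} shows that in characteristic $2$ the surjectivity can fail even for an $F$-injective special fiber.

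\begin{thmB}[Theorem \ref{thm.basechange}]
Let $X\to Y$ be flat and of finite type, with $Y$ reduced and Noetherian. Let $z\in X$ lie over $y\in Y$, and suppose that $\cO_{X_y,z}$ is a germ of $\cH_{\kappa(y)}$ for some map $\Lambda\to\kappa(y)$. Then, near $z$, the sheaves $h^{-i}(\omega^\bullet_{X/Y})$ are flat over $Y$ and commute with arbitrary base change.
\end{thmB}

Koll\'ar and Kov\'acs proved this, without assuming that $Y$ is reduced, for Du Bois fibers in characteristic zero and for $F$-anti-nilpotent fibers in characteristic $p$ \cite{KK}.

Along the way we sharpen the Key Lemma in characteristic zero.

\begin{thmC}[Theorem \ref{thm.linear}]
Let $R$ be a Du Bois local ring essentially of finite type over $\bC$. There is an integer $c$ with the following property. If $(S,\m)$ is a Noetherian local ring with $S/N=R$ and $N^s=0$, then every element of $H^i_\m(R)$ killed by $\m^a$ lifts to an element of $H^i_\m(S)$ killed by $\m^{a+cs}$.
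\end{thmC}

The main work is in cases (b) and (c). A failure of surjectivity produces a Koszul cocycle that becomes a coboundary after multiplication by some power $t^m$. If failures occur for infinitely many primes, we pass to an ultraproduct, which has characteristic zero. There $m$ is infinitely large, so the Key Lemma does not apply. However, the estimate behind Theorem C shows that the nonvanishing of a local cohomology class is finitely determined, and is stable under perturbation over a valuation ring of rank one. We use these two facts to carry nonvanishing from the closed point to the generic point of a valuation ring of infinite rank, which gives a contradiction.

\section{Preliminaries}

We write $x=x_1,\dots,x_n$, and $\kappa(\q)$ for the residue field at a prime $\q$. The valuation rings and ultraproducts that appear below are usually not Noetherian.

\subsection{Du Bois singularities and their models}

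Recall that a scheme $X$ essentially of finite type over $\bC$ is Du Bois when $\cO_X\to\underline\Omega^0_X$ is a quasi-isomorphism. Such a scheme is reduced. Beyond that, we use the hypothesis only through the following dual form of the Key Lemma.

\begin{theorem}[{\cite[Theorem B]{MSS}}]\label{thm.MSS}
If $A$ is a Gorenstein local ring essentially of finite type over $\bC$ and $A/I$ is Du Bois, then $\Ext^j_A(A/I,A)\to H^j_I(A)$ is injective for all $j$.
\end{theorem}

\begin{setup}\label{setup}
To \emph{shrink} $\Lambda$ means to invert a nonzero element. We shall do so finitely many times. Our statements are local on $\cH$, so we assume that $\cH=\Spec P/I$, where $P=\Lambda[x]$ and $I=(f_1,\dots,f_r)$ with all $f_i\neq0$. We assume that $\cH_\bC$ is Du Bois, and we put $E^j=\Ext^j_P(P/I,P)$.

After shrinking, $\Lambda$ is smooth over $\bZ$, the modules $P/I$ and $E^j$ are flat over $\Lambda$, and the fibers of $\cH$ are geometrically reduced \cite[9.7.7]{EGA}. For a bounded complex of flat modules with flat cohomology, taking cohomology commutes with every tensor product. Applying this to a finite projective resolution of $P/I$ and to its dual gives
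\[
E^j\otimes_\Lambda k=\Ext^j_{k[x]}(k[x]/Ik[x],k[x])
\]
for every field $k$ over $\Lambda$. By Theorem \ref{thm.MSS}, the map $E^j\to H^j_I(P)$ is injective after tensoring with $\bC$. Since $E^j$ is torsion-free over $\Lambda$, we get
\begin{equation}\label{eq.inj}
E^j\hookrightarrow H^j_I(P).
\end{equation}
\end{setup}

\subsection{Koszul and \v Cech complexes}

Let $A$ be a ring and $f=\sum f_ie_i\in A^r$. The Koszul complex $K^\bullet(f;A)$ has terms $K^j(A)=\bigwedge^jA^r$ and differential $f\wedge-$. We denote its cohomology by $H^j(f;A)$ and its dual by $K_\bullet(f;A)$. For $J\subseteq\{1,\dots,r\}$, let $e_J$ be the corresponding basis element and put $f_J=\prod_{i\in J}f_i$. We write $f^s=(f_1^s,\dots,f_r^s)$.

The \v Cech complex $C^\bullet(f;A)$ is the direct limit of the complexes $K^\bullet(f^s;A)$, where $e_J\in K^\bullet(f^s;A)$ maps to $f_J^{-s}$. The augmentation $K_\bullet(f;A)\to A/(f)$ induces a map $\Ext^j_A(A/(f),A)\to H^j(f;A)$, and the natural map to $H^j_{(f)}(A)$ factors through it.

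\begin{definition}
A \emph{Koszul pair} over $A$ is a pair $(f,\eta)$ with $f\in A^r$, $\eta\in K^j(A)$ and $f\wedge\eta=0$. It is \emph{persistent} if the class of $\eta$ in $H^j_{(f)}(A)$ is nonzero.
\end{definition}

If the image of a pair under a ring map $A\to A'$ is persistent, then so is the pair. The converse holds when the map is faithfully flat.

Now let $V$ be a discrete valuation ring with uniformizer $t$ and residue field $k$. Let $\p\subseteq k[x]$ be a prime, and let $A$ be the completion of $V[x]$ at the preimage of $\p$. Put $A_m=A/t^mA$, and let $R$ be a nonzero quotient of $A_1$. Suppose that $S\to R$ is a surjection of complete Noetherian local $V$-algebras with nilpotent kernel, and that $t^mS=0$. Lifting the $x_i$ to $S$ gives a factorization $A_m\to S\to R$.

\begin{lemma}\label{lem.duality}
In this situation, let $g\in A^r$ map to zero in $S^r$. If the composite
\[
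\psi^j:\Ext^j_{A_1}(R,A_1)\to H^j(g;A_1)\xrightarrow{t^{m-1}}H^j(g;A_m)
\]
is injective for every $j$, then $H^i_\m(S)\to H^i_\m(R)$ is surjective for every $i$.
\end{lemma}

\begin{proof}
The ring $A_m$ is Gorenstein, and $t^{m-1}:A_1\to A_m$ identifies $A_1$ with $\RHom_{A_m}(A_1,A_m)$. Hence $\psi^j$ is the result of applying $\Ext^j_{A_m}(-,A_m)$ to $K_\bullet(g;A_m)\to R$. By local duality, this map of complexes is surjective on local cohomology. It factors through $S$, and the maximal ideal of $A_m$ generates that of $S$ up to radical.
\end{proof}

We also need a model of the \v Cech complex whose terms do not depend on $f$. It is the twisted de Rham complex familiar from Dwork cohomology; compare \cite{DMSS}. With new variables $y=y_1,\dots,y_r$, put
\[
W^\bullet(f;A)=K^\bullet(A)\otimes_AA[y],\qquad \nabla_f=\sum_ie_i\wedge\Big(f_i+\frac{\partial}{\partial y_i}\Big).
\]
It contains $K^\bullet(f;A)$ as a subcomplex. Define an $A$-linear map $\varphi:W^\bullet(f;A)\to C^\bullet(f;A)$ by
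\[
\varphi(y^\gamma e_J)=\prod_{i\in J}(-1)^{\gamma_i}\gamma_i!\,f_i^{-\gamma_i-1}
\]
if $\gamma_i=0$ for all $i\notin J$, and by $\varphi(y^\gamma e_J)=0$ otherwise.

\begin{lemma}\label{lem.dwork}
If $A$ is a $\bQ$-algebra, then $\varphi$ is a quasi-isomorphism extending the natural map $K^\bullet(f;A)\to C^\bullet(f;A)$.
\end{lemma}

\begin{proof}
Both complexes are tensor products of two-term complexes of flat modules, so we may assume $r=1$. Let $W_s$ be the subcomplex of polynomials of degree less than $s$. Map it to $K^\bullet(f^s;A)$ by evaluation at $y=0$ in degree zero, and by $y^l\mapsto(-1)^ll!f^{s-l-1}$ in degree one. This is a surjective map of complexes.

In degree zero the kernel has basis $y,\dots,y^{s-1}$. In degree one it projects isomorphically onto the span of $1,\dots,y^{s-2}$. In these bases the differential is triangular with diagonal entries $1,\dots,s-1$, so the kernel is acyclic. Now take the direct limit over $s$.
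\end{proof}

\section{Linear bounds and perturbation in characteristic zero}

In this section $k$ is a field of characteristic zero and $A=k[[x]]$, with maximal ideal $\m$. Fix $f\in A^r$ and an integer $j$. Let $Q$ be the cokernel of $C^{j-1}(f;A)\to C^j(f;A)$, so that $H^j_{(f)}(A)\subseteq Q$. Let $Q_s\subseteq Q$ be the $A$-submodule generated by the elements $f_J^{-s}$ with $|J|=j$. We begin with the basic estimate.

\begin{lemma}\label{lem.AR}
For every submodule $E\subseteq Q_1$ there is an integer $c\geq 0$ such that
\[
E\cap\sum_{s\geq1}\m^{a+cs}Q_s\subseteq\m^aE\qquad\text{for all }a\geq0.
\]
\end{lemma}

\begin{proof}
Let $\cD=A\langle\partial_1,\dots,\partial_n\rangle$. For every nonzero $g\in A$ there is a Bernstein--Sato equation
\[
b(\sigma)g^\sigma=\Delta(\sigma)g^{\sigma+1}
\]
with $0\neq b\in k[\sigma]$ and $\Delta\in\cD[\sigma]$; see \cite[Chapter 3]{Bj} or \cite{MN}. Take such an equation for each nonzero $f_J$ with $|J|=j$. Let $c_1$ bound the orders of the operators $\Delta$, and choose $s_0\geq1$ so that all the values $b(-s)$ are nonzero for integers $s>s_0$.

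Let $\phi:\cD^u\to Q$ be the $\cD$-linear map sending the basis elements to the $f_J^{-s_0}$, and let $F_l\subseteq\cD^u$ be the order filtration. Iterating the equations gives
\[
Q_1\subseteq\phi(F_0),\qquad Q_s\subseteq\phi(F_{c_1s}).
\]
Let $\cN=\ker\phi$. Then $\gr\cN$ is a graded submodule of $\gr\cD^u$, which is a finite free module over a polynomial ring over $A$. By the Artin--Rees lemma there is $c_2$ with
\[
\gr\cN\cap\m^{a+c_2}\gr\cD^u\subseteq\m^a\gr\cN\qquad\text{for all }a\geq0.
\]

We claim that if $\Pi=\sum_{l=0}^d\Pi_l$ with $\Pi_l\in\m^{a+c_2l}F_l$, and if $\phi(\Pi)\in\phi(F_0)$, then $\phi(\Pi)\in\m^a\phi(F_0)$. This is clear for $d=0$. Suppose $d\geq1$. Since $\Pi\in F_0+\cN$, the degree $d$ symbol of $\Pi_d$ lies in $\gr\cN$. It is therefore the symbol of some $\Theta\in\m^{a+c_2(d-1)}(\cN\cap F_d)$. As $F_{d-1}$ is a direct summand of the left $A$-module $F_d$, we have
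\[
\Pi_d-\Theta\in F_{d-1}\cap\m^{a+c_2(d-1)}F_d=\m^{a+c_2(d-1)}F_{d-1}.
\]
The claim follows by induction, applied to $\Pi-\Theta$.

Finally, the Artin--Rees lemma gives $c_3$ with $E\cap\m^{a+c_3}\phi(F_0)\subseteq\m^aE$ for all $a\geq0$. We may take $c=c_1c_2+c_3$.
\end{proof}

\begin{theorem}\label{thm.linear}
Let $R$ be a Du Bois local ring essentially of finite type over $\bC$. There is an integer $c$ such that, for every Noetherian local ring $(S,\m_S)$ with $S/N=R$ and $N^s=0$, every element of $H^i_{\m_S}(R)$ killed by $\m_S^a$ lifts to an element of $H^i_{\m_S}(S)$ killed by $\m_S^{a+cs}$.
\end{theorem}

\begin{proof}
Write $R$ as a quotient of a regular local ring essentially of finite type over $\bC$. Completing gives $\widehat R=A/(f)$ with $A=k[[x]]$. It is enough to treat one value of $i$, and we put $j=n-i$. By Theorem \ref{thm.MSS}, the module $E=\Ext^j_A(\widehat R,A)$ embeds in $Q_1$. Let $c_0$ be the constant of Lemma \ref{lem.AR} for $E$.

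The Matlis dual of a finitely generated $A$-module is the space of $\m$-adically continuous $k$-linear functionals on it. By local duality, the given element is thus a functional on $E$ that kills $\m^aE$. By Lemma \ref{lem.AR}, it extends to a functional on $Q$ that kills $\m^{a+c_0s}Q_s$. Compose this with $H^j(f^s;A)\to Q_s$ and apply local duality again. We obtain a lift to $H^i_\m(K_\bullet(f^s;A))$ that is killed by $\m^{a+c_0s}$.

Since $k$ is formally smooth over $\bQ$, the map $A\to\widehat R$ lifts to $\widehat S$. The lift kills $f^s$, so our class maps to $H^i_{\m_S}(S)$. As $\m_S\widehat S=\m\widehat S+N\widehat S$, we may take $c=c_0+1$.
\end{proof}

The rings $S=\bC[t]/(t^s)$ show that linear growth in $s$ is necessary. We next use the estimate to perturb persistent pairs.

\begin{proposition}\label{prop.perturb}
Let $(f,\eta)$ be a persistent Koszul pair over $k[[x]]$.
\begin{enumerate}[\rm(1)]
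\item There is an integer $M$ such that, for every field $L\supseteq k$, every Koszul pair $(f',\eta')$ over $L[[x]]$ that is congruent to $(f,\eta)$ modulo $(x)^M$ is persistent.
\item Let $L$ be an algebraically closed field, complete for a nontrivial nonarchimedean absolute value, whose valuation ring $(O,\n)$ contains $k$. Let $(f',\eta')$ be a Koszul pair over $O[[x]]$ whose coefficients are congruent modulo $\n$ to those of $(f,\eta)$. Then there is $\zeta\in O^n$ with coordinates in $\n$ such that $(f'(\zeta+x),\eta'(\zeta+x))$ is persistent over $L[[x]]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem.AR} with $a=1$ to the nonzero submodule of $Q_1$ generated by $\eta$. By Nakayama's lemma, we obtain $c\geq1$ and a $k$-linear functional on $Q$ that takes the value $1$ at $\eta$ and kills every $\m^{cs}Q_s$. Composing with $\varphi$ gives $\alpha:W^j(f;A)\to k$ with
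\[
\alpha\circ\nabla_f=0,\qquad\alpha(\eta)=1,\qquad\alpha\big(\m^{c(|\gamma|+1)}y^\gamma e_J\big)=0.
\]
So $\alpha(gy^\gamma e_J)$ is a $k$-linear combination of the coefficients of $g$ in degrees less than $c(|\gamma|+1)$. The same formulas extend $\alpha$ to an $L$-linear functional on $W^j(f;L[[x]])$, and the extension has the same three properties. Put $M=2c+1$ and $\delta=f'-f$.

In case (1), give $L$ the trivial absolute value and let $\rho=1/2$. In case (2), choose $\rho<1$ in $|L^\times|$ so that the coefficients of $\delta$ and $\eta'-\eta$ in degrees less than $M$ have absolute value at most $\rho^M$. In both cases the absolute value is trivial on $k$. Let
\[
\cT=\Big\{\sum a_\beta x^\beta\in L[[x]]:|a_\beta|\rho^{|\beta|}\to0\Big\},
\qquad\Big\|\sum a_\beta x^\beta\Big\|=\max_\beta|a_\beta|\rho^{|\beta|}.
\]
Both pairs are defined over $\cT$. Using the maximum norm on vectors, we have
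\[
\|\delta\|\leq\rho^M,\qquad\|\eta'-\eta\|\leq\rho^M,\qquad\|\eta'\|\leq1,
\]
and $|\alpha(gy^\gamma e_J)|\leq\|g\|\rho^{-c(|\gamma|+1)}$ for $g\in\cT$.

Set $\varepsilon_l=(\sum_i\delta_iy_i)^l/l!$ for $l\geq0$, and $\varepsilon_{-1}=0$. For $\omega\in W^j(f';\cT)$ define
\[
\alpha'(\omega)=\sum_{l\geq0}\alpha(\varepsilon_l\omega).
\]
If $\omega$ has degree at most $d$ in $y$, then the $l$-th term has absolute value at most $\|\omega\|\rho^{Ml-c(l+d+1)}$. Hence the series converges. For $\omega$ of cohomological degree $j-1$ we have
\[
\nabla_f(\varepsilon_l\omega)=\varepsilon_l\nabla_f\omega+\varepsilon_{l-1}\,\delta\wedge\omega.
\]
Applying $\alpha$ and summing over $l$ gives $\alpha'\circ\nabla_{f'}=0$. On the other hand,
\[
\alpha'(\eta')=1+\alpha(\eta'-\eta)+\sum_{l\geq1}\alpha(\varepsilon_l\eta'),
\]
and every term after the first has absolute value at most $\rho$. Thus $\alpha'(\eta')\neq0$. By Lemma \ref{lem.dwork}, the pair $(f',\eta')$ is persistent over $\cT$.

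In case (1) we have $\cT=L[[x]]$, and we are done. In case (2), $\cT$ is a Tate algebra. It is Noetherian, and its maximal ideals are the ideals $(x-\zeta)$ with all $|\zeta_i|\leq\rho$ \cite[5.2.6, 7.1.1]{BGR}. The class of $\eta'$ stays nonzero after localizing at one of these ideals, and hence after completing there.
\end{proof}

The last ingredient is a form of Hironaka's division theorem with parameters; compare \cite{BM}. We include the short proof.

\begin{lemma}\label{lem.division}
Let $D$ be a domain with fraction field $L$. If a Koszul pair over $D[[x]]$ is not persistent over $L[[x]]$, then it is not persistent over $D[1/a][[x]]$ for some nonzero $a\in D$.
\end{lemma}

\begin{proof}
A pair $(f,\eta)$ fails to be persistent exactly when the image of $\eta$ in some $K^\bullet(f^s)$ is a coboundary. So let $u_1,\dots,u_m\in D[[x]]^q$ generate the submodule $U\subseteq L[[x]]^q$. It suffices to find $a$ such that they generate $U\cap D[1/a][[x]]^q$ over $D[1/a][[x]]$.

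Order the monomials $x^\beta e_i$ lexicographically by $(|\beta|,\beta,i)$. Call the smallest monomial of a nonzero vector its initial monomial. By Dickson's lemma there are $h_1,\dots,h_l\in U$ such that the initial monomial of every nonzero element of $U$ is a multiple of that of some $h_i$. Write each $h_i$ in terms of $u_1,\dots,u_m$, truncate the coefficients in high degree, and clear denominators. This preserves the initial monomials, so we may assume $h_i\in D[x]u_1+\dots+D[x]u_m$. Let $a$ be the product of the initial coefficients of the $h_i$.

Given a nonzero $h\in U\cap D[1/a][[x]]^q$, we can cancel its initial term by subtracting $dx^\beta h_i$ for suitable $i$, $\beta$ and $d\in D[1/a]$. When we repeat this, the process either stops or converges $(x)$-adically. It expresses $h$ as a combination of the $h_i$ with coefficients in $D[1/a][[x]]$.
\end{proof}

\section{Specialization of Koszul cocycles}

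This section contains the central step of the proof. Fix a nonprincipal ultrafilter on $\mathbb N$. If $k_\infty$ is the ultraproduct of fields $k_\nu$, then a sequence of series $g_\nu\in k_\nu[[x]]$ has a \emph{limit} in $k_\infty[[x]]$, formed coefficient by coefficient. Taking limits is a ring homomorphism. Limits of this kind are used in \cite{dFM} and \cite{Sch}.

We call a valuation ring \emph{admissible} if it is the valuation ring of an algebraically closed field that is complete for a nontrivial real valuation.

\begin{theorem}\label{thm.special}
Let $V_\nu$, for $\nu\in\mathbb N$, be admissible valuation rings. Suppose that the ultraproduct $k_\infty$ of their residue fields $k_\nu$ has characteristic zero. Let $f_\nu\in V_\nu[[x]]^r$ and $\eta_\nu\in K^j(V_\nu[[x]])$ satisfy
\[
b_\nu\eta_\nu=f_\nu\wedge\theta_\nu
\]
for some nonzero $b_\nu\in V_\nu$ and some $\theta_\nu\in K^{j-1}(V_\nu[[x]])$. Then the limit of the reductions of $(f_\nu,\eta_\nu)$ is a Koszul pair over $k_\infty[[x]]$ that is not persistent.
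\end{theorem}

\begin{proof}
Let $B$ be the ultraproduct of the $V_\nu$, and $\cA$ that of the $V_\nu[[x]]$. We have $f_\nu\wedge\eta_\nu=0$, because $V_\nu[[x]]$ is a domain. So we obtain a Koszul pair $(f,\eta)$ over $\cA$ and a relation $b\eta=f\wedge\theta$ with $0\neq b\in B$.

The ring $(B,\n)$ is a valuation ring with residue field $k_\infty$, so it contains $\bQ$. Its fraction field is algebraically closed, and hence so is $\kappa(\q)$ for every prime $\q$. As in any valuation ring, radicals of proper ideals are prime, $\q B_\q=\q$, and $\q\subseteq wB$ whenever $w\notin\q$. Since the ultraproduct is $\aleph_1$-saturated \cite[Theorem 6.1.1]{CK}, every decreasing sequence of \emph{balls} $\xi+wB^n$ has a common point.

Let $\xi\in B^n$ have coordinates in $\n$. Working in each factor, we define the divided partial derivatives $\partial^{[\beta]}g$ of an element $g\in\cA$ and their values at $\xi$. This gives a $B$-algebra map
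\[
\tau_\xi:\cA\to B[[x]],\qquad g\mapsto\sum_\beta(\partial^{[\beta]}g)(\xi)\,x^\beta.
\]
If $\xi\equiv\xi'$ modulo an ideal of $B$, then $g(\xi)\equiv g(\xi')$ modulo that ideal. Indeed, it suffices to check this for principal ideals, where it holds in each factor.

A \emph{point} is a pair $\pi=(\xi,\q)$, with $\xi$ as above and $\q\in\Spec B$. It defines a map $\tau_\pi:\cA\to\kappa(\q)[[x]]$, which depends on $\xi$ only modulo $\q$. We call $\pi$ \emph{good} if $\tau_\pi(f,\eta)$ is persistent. The relation $b\eta=f\wedge\theta$ shows that $b\in\q$ for every good point. We write $(\xi',\q')\leq(\xi,\q)$ if $\q'\subseteq\q$ and $\xi'\equiv\xi$ modulo $\q$, and we use $<$ if in addition $\q'\neq\q$. The theorem says that $(0,\n)$ is not good. We shall show that no point is good.

For $M\geq1$, let $\cA_M\subseteq\cA$ be the $\bQ$-algebra generated by the $\partial^{[\beta]}g$, where $|\beta|<M$ and $g$ is an entry of $f$ or $\eta$. Put
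\[
\fj_M(\xi,\q)=\{g\in\cA_M:g(\xi)\in\q\}.
\]
If $\pi'\leq\pi$, then $\fj_M(\pi')\subseteq\fj_M(\pi)$. A \emph{type} is a pair $(M,\fj)$ with $\fj\in\Spec\cA_M$, and $\pi$ \emph{has this type} if $\fj_M(\pi)=\fj$. There are only countably many types, since each $\cA_M$ is finitely generated over $\bQ$. We call a type \emph{good} if every point having it is good.

\medskip\noindent
\emph{Step 1. Every good point has a good type.}
Let $\pi=(\xi,\q)$ be good. Take $M$ from Proposition \ref{prop.perturb}(1) for the pair $\tau_\pi(f,\eta)$, and put $\fj=\fj_M(\pi)$. Suppose that $\pi'=(\xi',\q')$ also has type $(M,\fj)$. Then $\kappa(\q)$ and $\kappa(\q')$ are extensions of the fraction field of $\cA_M/\fj$, and they embed over it in a common field $L$. Over $L[[x]]$, the pairs $\tau_\pi(f,\eta)$ and $\tau_{\pi'}(f,\eta)$ agree modulo $(x)^M$. Hence $\pi'$ is good.

\medskip
Given a good type $(M,\fj)$, choose generators $g_1,\dots,g_l$ of $\fj$, and consider the nonzero principal ideals
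\[
\fg(\xi)=(b,g_1(\xi),\dots,g_l(\xi))\subseteq B.
\]
If $\pi$ has this type and $\pi'=(\xi',\q')\leq\pi$, then $\fj_M(\pi')\subseteq\fj$. Consequently
\begin{equation}\label{eq.type}
\pi'\text{ has type }(M,\fj)\quad\Longleftrightarrow\quad\fg(\xi')\subseteq\q'.
\end{equation}

\medskip\noindent
\emph{Step 2. For every good point $\pi$ there is a good point $\pi'<\pi$.}
Write $\pi=(\xi,\q)$. By Step 1 and \eqref{eq.type}, we may replace $\q$ by $\sqrt{\fg(\xi)}$. Thus $\q=\sqrt{wB}$ with $w\neq0$. The ideal $\q'=\bigcap_mw^mB$ is prime, and $O=B_\q/\q'$ is a valuation ring of rank one with fraction field $L=\kappa(\q')$.

The ring $O$ is complete. To see this, it is enough to sum a series whose $m$-th term lies in $w^{m+1}O$. Since $wB_\q\subseteq B$, these terms lift to elements $a_m\in w^mB$. A common point of the balls $\sum_{h<m}a_h+w^mB$ then gives the sum.

A maximal subfield of $O$ is algebraically closed, because $O$ is integrally closed in $L$. By maximality, the residue field is algebraic over it. So $O$ contains a coefficient field, which we identify with $\kappa(\q)$.

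Now apply Proposition \ref{prop.perturb}(2) to the image of $\tau_\xi(f,\eta)$ over $O[[x]]$. Lift the resulting $\zeta$ to a vector with coordinates in $\q$, and set $\xi'=\xi+\zeta$ and $\pi'=(\xi',\q')$. Both $\tau_{\pi'}$ and $g\mapsto(\tau_\xi g)(\zeta+x)$ are $B$-algebra maps $\cA\to L[[x]]$ sending $x$ to $\xi'+x$. Taylor's formula in each factor gives $\cA=B[x]+(x-\xi')^d\cA$ for every $d$, so the two maps coincide. Hence $\pi'$ is good.

\medskip\noindent
\emph{Step 3. Every sequence $\pi_0>\pi_1>\cdots$ of good points has a good lower bound.}
Write $\pi_m=(\xi_m,\q_m)$ and choose $w_m\in\q_m\setminus\q_{m+1}$. The balls $\xi_{m+1}+w_mB^n$ decrease, because $\q_{m+1}\subseteq w_mB$. Let $\xi$ be a common point and put $\q=\bigcap_m\q_m$. Then $\xi\equiv\xi_m$ modulo $\q_m$. So $(\xi,\q)\leq\pi_m$, and $(\xi,\q_m)$ is good, for every $m$.

Suppose that $(\xi,\q)$ is not good. Apply Lemma \ref{lem.division} with $D=B/\q$. The resulting element $a$ lies outside some $\q_m$, so $D[1/a]$ maps to $\kappa(\q_m)$. Then $(\xi,\q_m)$ is not good, a contradiction.

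\medskip\noindent
\emph{Step 4. If $\pi$ has a good type $(M,\fj)$, then some good point $\pi'\leq\pi$ does not have this type.}
Write $\pi=(\xi,\q)$, and suppose that every good point below $\pi$ has type $(M,\fj)$. By Step 2 there is a good point $(\xi_1,\q_1)<\pi$. Choose $w\in\q\setminus\q_1$ and put $\mathbb B=\xi_1+wB^n$. There is $\xi_2\in\mathbb B$ such that
\begin{equation}\label{eq.max}
\fg(\xi_2)^2\subseteq\fg(\xi')\qquad\text{for all }\xi'\in\mathbb B.
\end{equation}
Indeed, on the corresponding ball in the $\nu$-th factor, the valuation of the ideal $(b_\nu,g_{1,\nu}(\xi'),\dots,g_{l,\nu}(\xi'))$ is a function of $\xi'$ with values in a bounded interval of nonnegative reals. We choose $\xi_{2,\nu}$ where this function is at least half its supremum.

By \eqref{eq.type} we have $\fg(\xi_1)\subseteq\q_1$, so the prime $\q_2=\sqrt{\fg(\xi_2)}$ is contained in $\q_1$. Then $(\xi_2,\q_2)\leq\pi$, and this point is good by \eqref{eq.type}. Step 2 gives a good point $(\xi_3,\q_3)<(\xi_2,\q_2)$. Since $\q_2\subseteq\q_1\subseteq wB$, we have $\xi_3\in\mathbb B$. Our assumption and \eqref{eq.type} give $\fg(\xi_3)\subseteq\q_3$. Now \eqref{eq.max} yields $\q_2\subseteq\q_3$, a contradiction.

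\medskip\noindent
\emph{Step 5. Conclusion.}
Suppose that there is a good point $\pi_0$. List the good types as $(M_m,\fj_m)$ for $m\geq1$, with repetitions allowed. We construct good points $\pi_0>\pi_1>\cdots$ such that no point $\leq\pi_m$ has the $m$-th type.

If no point $\leq\pi_{m-1}$ has the $m$-th type, we apply Step 2 to $\pi_{m-1}$. Otherwise, Step 4 gives a good point $\pi'\leq\pi_{m-1}$ with $\fj_{M_m}(\pi')\subsetneq\fj_m$. This strict inclusion holds for every point below $\pi'$ as well, and we apply Step 2 to $\pi'$.

By Step 3 the sequence has a good lower bound. That point has no good type, contrary to Step 1.
\end{proof}

\section{Lifting local cohomology in large characteristic}

We now prove the Main Theorem, using the notation of Setup \ref{setup}. Completion does not change local cohomology. So in both proofs we assume that $S$ is complete, and that $R$ is the completion of $k[x]/Ik[x]$ at a prime $\p$.

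\subsection{Thickenings of order linear in $p$}

For case (a) we combine two known devices. One is the reduction of the Bernstein--Sato equation modulo $p$, as in \cite{MTW}. The other is generic freeness for modules over rings of differential operators, which was applied to local cohomology in \cite{CRS} and then to thickenings in characteristic zero in \cite{BCS}.

\begin{theorem}\label{thm.order}
After shrinking $\Lambda$, there is an integer $c$ for which case {\rm(a)} of the Main Theorem holds.
\end{theorem}

\begin{proof}
Let $\cD=P\langle\partial_1,\dots,\partial_n\rangle$ be the Weyl algebra over $\Lambda$. Over $\bC$, each $f_J$ satisfies an equation $b_J(\sigma)f_J^\sigma=\Delta_J(\sigma)f_J^{\sigma+1}$ in which $b_J$ is monic with rational roots \cite{Ka}. The equation is linear in $\Delta_J$, so after shrinking we may take $\Delta_J\in\cD[\sigma]$. Choose positive integers $q$ and $s_0$ such that all the roots have the form $-h/q$ with $h\in\bZ$ and $|h|\leq qs_0$. Invert $q$ and put $c=2q$.

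The $\cD$-submodules $\cD f_J^{-s_0}\subseteq P_{f_J}$ form a subcomplex $G^\bullet$ of $C^\bullet(f;P)$ that contains the image of $K^\bullet(f;P)$. For an integer $l>s_0$, the number $b_J(-l)$ is a product of factors $(h-ql)/q$ with $0<|h-ql|<cl$. So it is a unit in $\bZ_{(p)}$ when $l\leq p/c$. It follows that, for $s\leq p/c$, the map $K^\bullet(f^s;P)\to C^\bullet(f;P)$ lands in $G^\bullet$ after tensoring with $\bZ_{(p)}$. After tensoring with $\bQ$, this holds for all $s$.

By \eqref{eq.inj}, $E^j$ embeds in $H^j(G^\bullet)$. After shrinking, the modules $G^j$, $H^j(G^\bullet)$ and $H^j(G^\bullet)/E^j$ are all flat over $\Lambda$. Indeed, the first two are finitely generated over $\cD$, so they have good filtrations, and generic flatness applies to the associated graded modules. For the third, choose the filtration of $H^j(G^\bullet)$ so that its first step $F_0$ contains $E^j$, and also apply generic flatness to $F_0/E^j$.

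Now let $k$ have characteristic $p$, and let $N^s=0$ with $s\leq p/c$. Let $V$ be a Cohen ring of $k$, with uniformizer $t=p$. Since $\Lambda$ is smooth over $\bZ$, the map $\Lambda\to k$ lifts to $V$. We have $p^sS=0$, and $V/p^sV$ is formally smooth over $\bZ/p^s\bZ$. Hence $V\to R$ lifts to $S$. We are in the situation of Lemma \ref{lem.duality} with $m=s$ and $g=f^s$. The composite
\[
E^j\otimes_\Lambda k\to H^j(f^s;k[x])\xrightarrow{p^{s-1}}H^j(f^s;V[x]/p^s)\to H^j(G^\bullet\otimes_\Lambda V/p^s)
\]
is equal to the composite
\[
E^j\otimes_\Lambda k\to H^j(G^\bullet)\otimes_\Lambda k\xrightarrow{p^{s-1}}H^j(G^\bullet)\otimes_\Lambda V/p^s.
\]
Both maps in the second line are injective, by the flatness arranged above. Flat base change along $V[x]\to A$ shows that $\psi^j$ is injective, and Lemma \ref{lem.duality} applies.

If $k$ has characteristic zero, then $k\to R$ lifts to $S$. The same argument works for every $s$, with $V=k[[t]]$ and $m=1$.
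\end{proof}

\subsection{Thickenings defined by one equation}

We turn to the cases in which the order of the thickening is unrestricted.

\begin{theorem}\label{thm.principal}
After shrinking $\Lambda$, cases {\rm(b)} and {\rm(c)} of the Main Theorem hold.
\end{theorem}

\begin{proof}
In case (b), the map $k\to R$ lifts to $S$, because $k$ is formally smooth over its prime field. Sending $t$ to a generator of $N$ makes $S$ a $k[[t]]$-algebra. So it suffices to prove (c).

For each $j$ choose a prime filtration $0=E_0\subseteq\dots\subseteq E_l=E^j$, with $E_h=E_{h-1}+P\epsilon_h$ and $\p_h=(E_{h-1}:\epsilon_h)$ prime. We suppress $j$ from this notation. Let $\gamma_h\in K^j(P)$ be a cocycle representing the image of $\epsilon_h$ in $H^j(f;P)$. After shrinking, every fiber of every $P/\p_h$ over $\Lambda$ is geometrically reduced or empty \cite[9.7.7]{EGA}.

\medskip\noindent
\emph{Claim.} Suppose that (c) fails for a map $\Lambda\to k$. Then there are indices $j$ and $h$, an admissible valuation ring $V'$ with residue field $k'\supseteq k$, a zero $z\in(k')^n$ of $\p_h$, and a relation $b\eta=f'\wedge\theta$ over $V'[[x]]$ with $0\neq b\in V'$. The reductions of $f'$ and $\eta$ over $k'[[x]]$ have the form
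\begin{equation}\label{eq.normal}
f(z+x)\qquad\text{and}\qquad\sum_{i\leq h}a_i\,\gamma_i(z+x),
\end{equation}
where $a_i\in k'[[x]]$ and $a_h(0)\neq0$.

\medskip\noindent
\emph{Proof of the claim.} We may assume that the discrete valuation ring $V$ is complete. Choose $m$ with $t^mS=0$, and let $A\to S$ be as in Lemma \ref{lem.duality}. This map is surjective, since it is surjective modulo $t$. Choose lifts of $f$ and of the $\gamma_i$ to $V[x]$, and denote them by the same letters. The entries of $f$ map into $tS$, so there is $u\in A^r$ such that $f'=f+tu$ maps to zero.

Apply Lemma \ref{lem.duality} with $g=f'$. For some $j$ there is a nonzero element $e=\sum a_i\epsilon_i$ of $E^j\otimes_PA_1$, with $a_i\in A$, such that $\psi^j(e)=0$. This means that
\begin{equation}\label{eq.system}
t^{m-1}\Big(\sum_ia_i\gamma_i+t\omega\Big)=(f+tu)\wedge\theta
\end{equation}
for some $\omega\in K^j(A)$ and $\theta\in K^{j-1}(A)$.

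Regard \eqref{eq.system} as a system of polynomial equations over $V[x]$ in the unknowns $a_i,\omega,u,\theta$. By Artin approximation \cite[Theorem 1.10]{Ar}, our solution can be approximated to any order by a solution in the henselization of $V[x]$ at the preimage of $\p$. By Krull's intersection theorem, a sufficiently close approximation still has $e\neq0$. So we have a solution in an \'etale $V[x]$-algebra $U$, with $e\neq0$ in $E^j\otimes_PU/tU$. For this solution put $b=t^{m-1}$, $f'=f+tu$ and $\eta=\sum a_i\gamma_i+t\omega$.

Let $V'$ be the valuation ring of the completed algebraic closure of the fraction field of $V$. Its residue field $k'$ is algebraically closed. Put $U'=U\otimes_Vk'$. The element $e$ stays nonzero in $E^j\otimes_PU'$. Write it as $\sum_{i\leq h}a_i'\epsilon_i$, with $a_i'\in U'$ and $h$ as small as possible. Then $a_h'\notin\p_hU'$.

The cocycles $\sum a_i'\gamma_i$ and $\sum a_i\gamma_i$ differ by a coboundary over $U'$. So for a suitable $\theta'$ over $U\otimes_VV'$, we may add $f'\wedge\theta'$ to $\eta$ and $b\theta'$ to $\theta$, and thus assume that $\eta$ reduces to $\sum_{i\leq h}a_i'\gamma_i$.

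The ring $U'/\p_hU'$ is reduced and of finite type over $k'$, so it has a $k'$-point at which $a_h'$ does not vanish. Let $z\in(k')^n$ be the image of this point, and lift $z$ to $\tilde z\in(V')^n$. The local ring $V'[[x]]$ is henselian. Hence the map $V[x]\to V'[[x]]$ given by $x\mapsto\tilde z+x$ extends to $U$, compatibly with the chosen point. The image of the relation $b\eta=f'\wedge\theta$ under $U\otimes_VV'\to V'[[x]]$ has the required form. This proves the claim.

\medskip
Suppose now that (c) fails after every further shrinking of $\Lambda$. List the nonzero elements of $\Lambda$ as $\lambda_1,\lambda_2,\dots$. For each $\nu$, choose a failure over a field in which $\lambda_1\cdots\lambda_\nu\neq0$, and apply the claim. After passing to a subsequence, the indices $j$ and $h$ do not depend on $\nu$.

Let $k_\infty$ be the ultraproduct of the resulting fields $k'_\nu$. The map $\Lambda\to k_\infty$ is injective, so $k_\infty$ has characteristic zero. The limit of the pairs \eqref{eq.normal} is again of the form \eqref{eq.normal}, with $z\in k_\infty^n$ a zero of $\p_h$ and $a_h$ a unit of $A_\infty=k_\infty[[x]]$.

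The map $P\to A_\infty$ given by $x\mapsto z+x$ is flat, because $k_\infty$ contains the fraction field of $\Lambda$. The element $\sum_{i\leq h}a_i\epsilon_i$ of $E_h\otimes_PA_\infty$ maps to the unit $a_h$ of the nonzero ring $A_\infty/\p_hA_\infty$. So this element is nonzero. By flatness and \eqref{eq.inj}, its image in $H^j_I(A_\infty)$ is also nonzero. The limit pair is therefore persistent, which contradicts Theorem \ref{thm.special}.
\end{proof}

\begin{example}\label{ex.sharp}
Let $\cH$ be the affine cone over the Segre embedding $E\times\mathbb P^1\subseteq\mathbb P^5$, where $E$ is the Fermat cubic over $\bZ[1/3]$. Its ideal $I$ is generated by three quadrics and four cubics, and $\cH_\bC$ is Du Bois. Let $p\equiv2\pmod3$, so that $E$ is supersingular modulo $p$. Let $R$ and $S$ be the local rings at the origin of $\mathbb F_p[x]/I$ and $\mathbb F_p[x]/I^{[p]}$. Then $H^2_\m(R)\neq0$, while $H^2_\m(S)\to H^2_\m(R)$ is zero \cite[Section 4.2]{MSS}.

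Here $N$ has seven generators and $N^{7p}=0$. So the bound $p/c$ in (a) cannot be replaced by $7p$, and the word ``principal'' cannot be removed from (b). The Main Theorem applies to $R$ for all large $p\equiv2\pmod3$, although $R$ is neither $F$-injective nor cohomologically full.
\end{example}

\begin{remark}
Consider a morphism of schemes of finite type over $\bZ$, all of whose characteristic zero fibers are Du Bois. By Noetherian induction on the base, the conclusions of the Main Theorem hold for all fibers of sufficiently large characteristic, with one bound and one constant $c$ for the whole family.
\end{remark}

\section{Applications to families}

In this section $\Lambda$ has been shrunk so that Setup \ref{setup} and the Main Theorem apply. In particular, all germs of $\cH_k$ are reduced. The passage from thickenings to Cartier divisors follows the method of \cite{HMS} and \cite[Theorem 3.6]{MSS}.

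\begin{theorem}\label{thm.cartier}
Let $(T,\m)$ be a Noetherian local ring and $t$ a nonzerodivisor such that $T/tT$ is a germ of $\cH_k$. Assume that $T$ contains a field, or that $T$ is an algebra over a discrete valuation ring with uniformizer $t$ and residue field $k$, inducing the given $k$-algebra structure on $T/tT$. Then
\[
0\to H^{i-1}_\m(T/tT)\to H^i_\m(T)\xrightarrow{t}H^i_\m(T)\to0
\]
is exact for every $i$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.principal}, the maps $H^i_\m(T/t^mT)\to H^i_\m(T/tT)$ are surjective for all $i$ and $m$. The long exact sequences then show that the maps $t:H^i_\m(T/t^{m-1}T)\to H^i_\m(T/t^mT)$ are injective. Hence so are their composites
\[
t^{m-1}:H^i_\m(T/tT)\to H^i_\m(T/t^mT).
\]
Any $\xi\in H^i_\m(T)$ is killed by some $t^{m-1}$. Its image in $H^i_\m(T/tT)$ is killed by the displayed injection, and so is zero. The long exact sequence for multiplication by $t$ on $T$ finishes the proof.
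\end{proof}

\begin{corollary}\label{cor.CM}
In Theorem \ref{thm.cartier}, suppose also that $T$ is a quotient of a Gorenstein local ring $G$ and that $T[1/t]$ is Cohen-Macaulay. Then $T$ and $T/tT$ are Cohen-Macaulay.
\end{corollary}

\begin{proof}
By Theorem \ref{thm.cartier} and local duality, $t$ is a nonzerodivisor on each module $M^j=\Ext^j_G(T,G)$. A localization $T_\p$ is Cohen-Macaulay exactly when only one $M^j_\p$ is nonzero.

Suppose that $\p$ is minimal among the primes at which $T$ is not Cohen-Macaulay. Then $t\in\p$, and so $\dim T_\p\geq2$. As $T/tT$ is reduced, $T_\p$ has depth at least two. By Hartshorne's connectedness theorem, its punctured spectrum is connected. That punctured spectrum is also Cohen-Macaulay, so only one of the $M^j_\p$ is nonzero on it. The others have finite length and no $t$-torsion, so they vanish. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm.basechange}
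Let $X\to Y$ be flat and of finite type, with $Y$ reduced and Noetherian. Let $z\in X$ lie over $y\in Y$, and suppose that $\cO_{X_y,z}$ is a germ of $\cH_{\kappa(y)}$ for some map $\Lambda\to\kappa(y)$. Then, near $z$, the sheaves $h^{-i}(\omega^\bullet_{X/Y})$ are flat over $Y$ and commute with arbitrary base change.
\end{theorem}

\begin{proof}
We may assume that $X$ is closed in $\mathbb A^d_Y$. Since $X$ is flat over $Y$, the sheaf $\cO_X$ has a finite free resolution $F_\bullet$ near $z$, and $F_\bullet$ remains a resolution after every base change. Up to a shift, $\omega^\bullet_{X/Y}$ is represented by the dual complex $F^*$. It suffices to show that the cokernels of the differentials of $F^*$ are flat over $Y$ at $z$. They are then flat near $z$, hence so are the images and the cohomology sheaves, and base change follows.

These cokernels commute with base change. By the valuative criterion of flatness over a reduced Noetherian base \cite[11.8.1]{EGA}, it is enough to prove flatness after base change along each local map $\cO_{Y,y}\to V$ to a discrete valuation ring, at each point $z'$ of the closed fiber that lies over $z$. Let $t$ be a uniformizer of $V$ and $k'$ its residue field. The completed local rings of $X_y\otimes k'$ at points over $z$ are determined by the Artinian quotients of the $\kappa(y)$-algebra $\cO_{X_y,z}$. So the local ring of the closed fiber at $z'$ is a germ of $\cH_{k'}$.

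By Theorem \ref{thm.cartier} and local duality, the cohomology of $F^*\otimes V$ has no $t$-torsion at $z'$. Each cokernel is an extension of a submodule of a free module by one of these cohomology modules. It is therefore torsion-free, and hence flat, over $V$.
\end{proof}

\begin{remark}
Our results stop short of three natural statements. We do not know whether Theorem \ref{thm.basechange} holds over every nonreduced base. We have not proved case (b) for an arbitrary principal ideal in a ring that does not contain a field. Finally, we do not know whether case (b) holds for ideals with two generators; by Example \ref{ex.sharp}, it fails for seven.
\end{remark}

\begin{thebibliography}{DMSS00}

\bibitem[Art69]{Ar} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BCS26]{BCS} E.~Ballico, Y.~Cid-Ruiz and A.~K.~Singh, \emph{Generic flatness of the cohomology of thickenings}, arXiv:2602.09201.

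\bibitem[BM87]{BM} E.~Bierstone and P.~D.~Milman, \emph{Relations among analytic functions I}, Ann. Inst. Fourier \textbf{37} (1987), 187--239.

\bibitem[Bj\"o79]{Bj} J.-E.~Bj\"ork, \emph{Rings of differential operators}, North-Holland, 1979.

\bibitem[BGR84]{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem[CK90]{CK} C.~C.~Chang and H.~J.~Keisler, \emph{Model theory}, third edition, North-Holland, 1990.

\bibitem[CS23]{CRS} Y.~Cid-Ruiz and I.~Smirnov, \emph{Effective generic freeness and applications to local cohomology}, arXiv:2302.08196.

\bibitem[DDM21]{DDM} H.~Dao, A.~De Stefani and L.~Ma, \emph{Cohomologically full rings}, Int. Math. Res. Not. (2021), 13508--13545.

\bibitem[dFM09]{dFM} T.~de Fernex and M.~Musta\c t\u a, \emph{Limits of log canonical thresholds}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 491--515.

\bibitem[DMSS00]{DMSS} A.~Dimca, F.~Maaref, C.~Sabbah and M.~Saito, \emph{Dwork cohomology and algebraic $\mathcal D$-modules}, Math. Ann. \textbf{318} (2000), 107--125.

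\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[HMS14]{HMS} J.~Horiuchi, L.~E.~Miller and K.~Shimomoto, \emph{Deformation of $F$-injectivity and local cohomology}, with an appendix by K.~Schwede and A.~K.~Singh, Indiana Univ. Math. J. \textbf{63} (2014), 1139--1157.

\bibitem[Kas76]{Ka} M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. \textbf{38} (1976), 33--53.

\bibitem[KK20]{KK} J.~Koll\'ar and S.~J.~Kov\'acs, \emph{Deformations of log canonical and $F$-pure singularities}, Algebr. Geom. \textbf{7} (2020), 758--780.

\bibitem[MQ18]{MQ} L.~Ma and P.~H.~Quy, \emph{Frobenius actions on local cohomology modules and deformation}, Nagoya Math. J. \textbf{232} (2018), 55--75.

\bibitem[MSS17]{MSS} L.~Ma, K.~Schwede and K.~Shimomoto, \emph{Local cohomology of Du Bois singularities and applications to families}, Compos. Math. \textbf{153} (2017), 2147--2170.

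\bibitem[MN91]{MN} Z.~Mebkhout and L.~Narv\'aez-Macarro, \emph{La th\'eorie du polyn\^ome de Bernstein--Sato pour les alg\`ebres de Tate et de Dwork--Monsky--Washnitzer}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{24} (1991), 227--256.

\bibitem[MTW05]{MTW} M.~Musta\c t\u a, S.~Takagi and K.-i.~Watanabe, \emph{$F$-thresholds and Bernstein--Sato polynomials}, European Congress of Mathematics, Eur. Math. Soc., 2005, 341--364.

\bibitem[Sch10]{Sch} H.~Schoutens, \emph{The use of ultraproducts in commutative algebra}, Lecture Notes in Math. \textbf{1999}, Springer, 2010.

\bibitem[SS26]{SS} K.~Schwede and A.~Simpson, \emph{$F$-injectivity does not deform}, arXiv:2608.15470.

\end{thebibliography}
\end{document}
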